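# A short proof of the Chow–Zafeiropoulos theorem on inhomogeneous multiplicative approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow and Zafeiropoulos proved a quantitative, fully inhomogeneous form of Littlewood's conjecture for a full-dimensional set of badly approximable numbers. We give a short, self-contained proof that uses neither Kaufman's measure nor a metric counting theorem. Solutions are forced one at a time by inserting short blocks into a continued fraction. The argument gives more solutions and a better rate. It also improves the best known result that is uniform in the shift.

## 1. Introduction

Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Let $\mathbf{Bad}$ be the set of badly approximable numbers, that is, the irrationals with bounded partial quotients. Let $\mathcal K$ be the set of irrationals $\alpha$ whose convergent denominators satisfy $\sup_{t\ge1}t^{-1}\log q_t(\alpha)<\infty$.

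**Theorem A** (Chow–Zafeiropoulos [3, Theorem 1.1]). *Let $\alpha\in\mathcal K$ and $\gamma,\delta\in\mathbb R$. There is a set $\mathcal G\subseteq\mathbf{Bad}$ of Hausdorff dimension $1$ such that, for $\beta\in\mathcal G$ and all large $N$,*
$$\#\{2\le n\le N:\ n\|n\alpha-\gamma\|\,\|n\beta-\delta\|\le 1/\log n\}\gg\log\log N .$$

### Previous work

For $\alpha\in\mathbf{Bad}$ and $\gamma=\delta=0$, Pollington and Velani [8] obtained infinitely many solutions. Pollington, Velani, Zafeiropoulos and Zorin [9] obtained the count above for $\alpha\in\mathbf{Bad}$ and $\gamma=0$. The proof of Theorem A in [3] has three inputs:

1. Kaufman's measures on $\mathbf{Bad}$, which have polynomial Fourier decay and dimension close to $1$ [7].
2. The almost-everywhere asymptotic counting theorem of [9], for lacunary sequences and measures with Fourier decay.
3. A lacunary sequence with $n\|n\alpha-\gamma\|\ll1$, built from the three distance theorem.

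Tan and Zhou [10] reproved and sharpened the second input, using Beurling–Selberg functions and a quantitative Borel–Cantelli lemma.

A related problem, introduced in [6] and studied in [3, 2], asks for infinitely many solutions with $\mathcal G$ independent of $\delta$. The best known rate there is $C/\log n$, due to Hauke, Shubin, Stefanescu and Zafeiropoulos [5]. To my knowledge, every earlier proof of these results uses a Kaufman-type measure together with a metric theorem for that measure.

### What is new

The main contribution is a proof of Theorem A that dispenses with the first two inputs and replaces the three distance theorem by a linear congruence. At no extra cost, it gives a stronger statement.

**Theorem 1.** *Let $\alpha\in\mathcal K$ and $\gamma,\delta\in\mathbb R$. There are $c=c(\alpha)>0$ and a set $\mathcal G\subseteq\mathbf{Bad}$ of Hausdorff dimension $1$ such that, for every $\beta\in\mathcal G$, every $A>0$ and all large $N$,*
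$$\#\{2\le n\le N:\ n\|n\alpha-\gamma\|\,\|n\beta-\delta\|\le(\log n)^{-A}\}\ge c\sqrt{\log N}.$$

The case $A=1$ contains Theorem A. The complete proof is in §§2–5. Its key step is Lemma 2: a suitable block of $O(k)$ bounded partial quotients steers $n\beta$ to within $O(2^{-k/4})$ of any prescribed point modulo $1$. Inserting such blocks sparsely costs no dimension.

Section 6, which is not needed for Theorem 1, improves the rate $C/\log n$ of [5] to $o(1/\log n)$. Unlike the earlier method, ours constructs $\mathcal G$ directly and says nothing about typical points of a measure given in advance.

### Tools and credit

Write $e(x)=e^{2\pi ix}$. Besides the basics of continued fractions, we use three textbook facts.

* **First derivative test** [11, Lemma 4.2]. If $f$ is real and smooth on an interval, with $f'$ monotone and $|f'|\ge\lambda>0$, then the integral of $e(f)$ over that interval has modulus at most $1/\lambda$.
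* **The tent function.** For $0<\varepsilon\le\frac12$ we have $\max(0,1-\|x\|/\varepsilon)=\sum_{h\in\mathbb Z}c_he(hx)$, where $c_0=\varepsilon$, $c_h=\sin^2(\pi h\varepsilon)/(\pi^2h^2\varepsilon)\ge0$ for $h\ne0$, and $\sum_h c_h=1$.
* **Mass distribution principle** [4, Chapter 4]. If a set carries a probability measure $\mu$ with $\mu(J)\ll|J|^\sigma$ for all intervals $J$, then its Hausdorff dimension is at least $\sigma$.

Restricting to integers with $n\|n\alpha-\gamma\|\ll1$ follows [8, 3]. The Lebesgue mean-square estimate in Lemma 2 is a bare form of an idea of Kaufman [7], and we prove it in full. Using a second moment to get density modulo $1$ is in the spirit of Alon and Peres [1]. Sparse insertion of digits is a standard device in dimension theory.

## 2. Notation for continued fractions

A *word* $w=a_1\cdots a_m$ is a finite string of positive integers, and $|w|=m$ is its length. For a set, $|\cdot|$ denotes Lebesgue measure. Put
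$$g_a(y)=\frac1{a+y},\qquad g_w=g_{a_1}\circ\dots\circ g_{a_m},\qquad I_w=g_w([0,1]).$$
An irrational in $[0,1]$ lies in $I_w$ exactly when its partial quotients begin with $w$. Distinct words of the same length give intervals with disjoint interiors.

Define $q_\emptyset=1$, $r_\emptyset=0$ and
$$q_{wa}=(a+r_w)\,q_w,\qquad r_{wa}=g_a(r_w)\in(0,1].$$
In the usual notation, $q_w=q_m$ and $r_w=q_{m-1}/q_m$. The chain rule and induction give
$$g_w'(y)=\frac{(-1)^{|w|}}{q_w^2\,(1+r_wy)^2}.\tag{1}$$
Since $q_{wab}=b\,q_{wa}+q_w\ge2q_w$, for every letter $a$ and word $s$ we have
$$q_w\le q_{wa}\le(a+1)q_w,\qquad q_{ws}^2\ge2^{|s|-1}q_w^2.\tag{2}$$

Integrating (1) gives $|g_w([0,t])|=t/(q_w^2(1+r_wt))$. The intervals $I_{wa}$ with $a\le M$ tile $g_w([\frac1{M+1},1])$, so the proportion of $I_w$ that they miss is $\frac{1+r_w}{M+1+r_w}\le\frac2{M+2}$. Hence
$$\frac1{2q_w^2}\le|I_w|\le\frac1{q_w^2},\qquad \sum_{a=1}^M|I_{wa}|\ge\frac{|I_w|}{1+2/M}.\tag{3}$$

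## 3. Hitting one target

**Lemma 2.** *There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$ be an integer, let $\delta\in\mathbb R$, and let the word $w$ and the integer $n$ satisfy*
$$2^{10k}\le n/q_w^2\le2^{11k}.$$
*Then there is a word $s\in\{1,\dots,100\}^{12k}$ such that $\|n\beta-\delta\|\le2^{1-k/4}$ for all $\beta\in I_{ws}$.*

*Proof.* All implied constants here are absolute. Put $\varepsilon=2^{-k/4}$ and $U=\{1,3\}^k$. For $u\in U$ and $y\in[0,1]$, let
$$\varphi_u(y)=n\,g_{wu}(y)-\delta,\qquad \rho_u=r_{wu}.$$
By (1) and (2), the derivatives $\varphi_u'$ all have the same sign, and
$$|\varphi_u'|\ge\frac{n}{4\cdot16^k\,q_w^2}\ge2^{6k-2}.$$

**Step 1: near-orthogonality.** We claim that, for distinct $u,v\in U$ and integers $h\neq0$,
$$\int_0^1e\big(h(\varphi_u(y)-\varphi_v(y))\big)\,dy\ll2^{-k}.\tag{4}$$

Consider the last position at which $u$ and $v$ differ. After that letter, one value of $r$ lies in $g_1([0,1])=[\frac12,1]$ and the other in $g_3([0,1])=[\frac14,\frac13]$. Each later letter divides their distance by at most $16$. Hence $|\rho_u-\rho_v|\ge2^{-4k}$.

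Let $R=\varphi_u'/\varphi_v'>0$. By (1),
$$|(\log R)'(y)|=\frac{2|\rho_u-\rho_v|}{(1+\rho_uy)(1+\rho_vy)}\ge2^{-4k-1}.$$
So $R$ is strictly monotone, and $J=\{y\in[0,1]:|\log R(y)|<2^{-5k-2}\}$ is a possibly empty interval of length at most $2^{-k}$. Outside $J$, the function $f=\varphi_u-\varphi_v$ satisfies
$$|f'|\ge\min(|\varphi_u'|,|\varphi_v'|)\,|\log R|\ge2^{k-4}.$$

By (1) again, $\varphi_u''/\varphi_v''$ is a positive constant times $R^{3/2}$, so $f''$ has at most one zero. Thus $[0,1]\setminus J$ splits into at most three intervals on which $f'$ is monotone. The first derivative test on these intervals, and the trivial bound on $J$, give (4).

**Step 2: for most $y$, some $u$ hits the target.** Let $S_h=2^{-k}\sum_{u\in U}e(h\varphi_u)$. Expanding the square and using (4), we get $\int_0^1|S_h|^2\ll2^{-k}$ for $h\ne0$. Let
$$E=\{y\in[0,1]:\ \|\varphi_u(y)\|\ge\varepsilon\text{ for all }u\in U\}.$$
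For $y\in E$, the tent function vanishes at every $\varphi_u(y)$. Averaging over $u$ gives
$$\varepsilon=-\sum_{h\ne0}c_hS_h(y)\qquad(y\in E).$$
Take norms in $L^2(E)$. Since $c_h\ge0$ and $\sum c_h=1$, we obtain $\varepsilon|E|^{1/2}\ll2^{-k/2}$. That is,
$$|E|\ll2^{-k/2}.$$

**Step 3: some such $y$ begins with small partial quotients.** By (3), the intervals $I_z$ with $z\in\{1,\dots,100\}^{11k}$ cover a set of measure at least $1.02^{-11k}>1.25^{-k}$. Since $1.25<\sqrt2$, this exceeds $|E|$ when $k_0$ is large. So there are such a word $z$, a point $y\in I_z$ and a word $u\in U$ with $\|\varphi_u(y)\|<\varepsilon$.

Take $s=uz$. The point $\beta_0=g_{wu}(y)$ lies in $I_{ws}$ and satisfies $\|n\beta_0-\delta\|<\varepsilon$. By (2) and (3),
$$n|I_{ws}|\le2^{11k}\cdot2^{1-12k}\le\varepsilon .$$
Hence $\|n\beta-\delta\|\le2\varepsilon$ throughout $I_{ws}$. ∎

## 4. Hitting a sequence of targets

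**Proposition 3.** *Let $(n_j)$ be an increasing sequence of positive integers, let $(\delta_j)$ be any real sequence, and let $\varepsilon_j>0$ decrease to $0$. Suppose that*
$$\log(1/\varepsilon_j)=o\big(\log(n_j/n_{j-1})\big).\tag{5}$$
*Then the set*
$$\mathcal G=\{\beta\in\mathbf{Bad}:\ \|n_j\beta-\delta_j\|\le\varepsilon_j\text{ for all large }j\}$$
*has Hausdorff dimension $1$.*

*Proof.* Fix an integer $M\ge100$. Implied constants may depend on $M$ and on the sequences. Put $k_j=\lceil4\log_2(2/\varepsilon_j)\rceil$, so that $2^{1-k_j/4}\le\varepsilon_j$. By (5), we can choose $j_0\ge2$ such that, for all $j\ge j_0$,
$$k_j\ge k_0,\qquad 2^{k_j}\ge(M+1)^2,\qquad n_j/n_{j-1}>2^{11k_j}\,101^{24k_j}.\tag{6}$$

**Construction.** We grow a word $w$, starting from the empty word. Stage $j=j_0,j_0+1,\dots$ has two parts.

* Append *free* letters from $\{1,\dots,M\}$, stopping as soon as $n_j/q_w^2\le2^{11k_j}$.
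* Append the $12k_j$ *forced* letters given by Lemma 2 for $k_j,\delta_j,w,n_j$. If several blocks work, take the lexicographically first.

We check that the lemma applies. Suppose that stage $j$ begins with $q_w^2\le101^{24k_j}n_{j-1}$, as stage $j_0$ does. By (6), it then begins with $n_j/q_w^2>2^{11k_j}$. By (2), the free part terminates, and it ends with
$$n_j/q_w^2>2^{11k_j}(M+1)^{-2}\ge2^{10k_j},$$
as the lemma requires. In particular $q_w^2\le n_j$ at that point. The stage therefore ends with $q_w^2\le101^{24k_j}n_j\le101^{24k_{j+1}}n_j$, which continues the induction.

Whatever free letters are chosen, the resulting infinite word is the continued fraction of some $\beta\in\mathcal G\cap F_M$. Here $F_M$ is the compact set of irrationals in $[0,1]$ with all partial quotients at most $M$.

**Dimension.** Choose each free letter $a$ at random, with probability proportional to $|I_{wa}|$, where $w$ is the word built so far. Let $\mu$ be the law of $\beta$.

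Let $w$ be any word with $\mu(I_w)>0$, and let $\ell(w)$ be its number of forced letters. By (2) and (3), appending a free letter multiplies the ratio $\mu(I_w)/|I_w|$ by at most $1+2/M\le2^{3/M}$. Appending a forced letter multiplies it by at most $2\cdot101^2<2^{15}$. Therefore
$$\mu(I_w)\le2^{3|w|/M+15\ell(w)}\,|I_w|.$$

Suppose that the last forced letter of $w$ belongs to stage $j$. Summing (5) gives
$$\ell(w)\le12(k_{j_0}+\dots+k_j)=o(\log n_j).$$
On the other hand, (2), the stopping rule and (6) give
$$(M+1)^{2|w|}\ge q_w^2\ge2^{-11k_j}n_j\ge n_j^{1/2},$$
so $\log n_j\ll|w|$. Hence $\ell(w)=o(|w|)$ as $|w|\to\infty$, uniformly in $w$. Since $|I_w|\le2^{1-|w|}$, we conclude that
$$\mu(I_w)\ll2^{4|w|/M}|I_w|\ll|I_w|^{1-4/M}.\tag{7}$$
In particular, $\mu$ has no atoms.

Now let $J$ be an interval with $\mu(J)>0$, and let $w$ be the longest common prefix of the expansions of the points of $J\cap F_M$. Then $J$ meets two of the sets $g_w(g_a(F_M))$ with $a\le M$. The sets $g_a(F_M)$ are compact and disjoint, so they are a positive distance apart. By (1) and (3), it follows that $|J|\gg q_w^{-2}\ge|I_w|$. Thus (7) gives
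$$\mu(J)\le\mu(I_w)\ll|J|^{1-4/M}.$$
By the mass distribution principle, $\dim_{\mathrm H}\mathcal G\ge1-4/M$. Let $M\to\infty$. ∎

## 5. Proof of Theorem 1

For $t\ge1$, let $p_t/q_t$ be the $t$-th convergent of $\alpha$. Since $p_t$ and $q_t$ are coprime, there is an integer $m_t\in[q_t,2q_t)$ with
$$m_tp_t\equiv\lfloor q_t\gamma\rfloor\pmod{q_t}.$$
As $|\alpha-p_t/q_t|<q_t^{-2}$, we have $\|m_t\alpha-\gamma\|\le m_t/q_t^2+1/q_t\le3/q_t$. Using also $\alpha\in\mathcal K$ and (2), we obtain, for some $C=C(\alpha)>0$ and all $t,d\ge1$,
$$m_t\|m_t\alpha-\gamma\|\le6,\qquad \log m_t\le Ct,\qquad m_{t+d}/m_t>2^{(d-3)/2}.\tag{8}$$

Apply Proposition 3 with
$$n_j=m_{j^2},\qquad \varepsilon_j=e^{-\sqrt j},\qquad \delta_j=\delta .$$
Condition (5) holds because $\log(n_j/n_{j-1})\gg j$ for $j\ge3$. We obtain a set $\mathcal G\subseteq\mathbf{Bad}$ of dimension $1$.

Let $\beta\in\mathcal G$ and $A>0$. For all large $j$,
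$$n_j\|n_j\alpha-\gamma\|\,\|n_j\beta-\delta\|\le6e^{-\sqrt j}\le(Cj^2)^{-A}\le(\log n_j)^{-A}.$$
Moreover, $n_j\le N$ whenever $j\le\sqrt{(\log N)/C}$. So there are at least $\sqrt{(\log N)/C}-O(1)$ solutions up to $N$, where the $O(1)$ does not depend on $N$. This proves Theorem 1 with $c=1/(2\sqrt C)$, and hence Theorem A. ∎

## 6. A by-product: uniformity in the shift

The targets in Proposition 3 may move, so we can make them sweep the circle.

**Theorem 4.** *Let $\alpha_1,\alpha_2,\ldots\in\mathcal K$ and $\gamma_1,\gamma_2,\ldots\in\mathbb R$. There is a set $\mathcal G\subseteq\mathbf{Bad}$ of Hausdorff dimension $1$ such that, for all $\beta\in\mathcal G$, $i\in\mathbb N$ and $\delta\in\mathbb R$,*
$$\liminf_{n\to\infty}\ n(\log n)\,\|n\alpha_i-\gamma_i\|\,\|n\beta-\delta\|=0.$$

This contains the uniform result [3, Theorem 1.4] and improves the rate $C/\log n$ of [5]. It does not conflict with the sharpness result of [5], which concerns almost every $\beta$.

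*Proof.* For large $j$, put
$$t_j=\big\lfloor j\log j\,\sqrt{\log\log j}\,\big\rfloor,\qquad \varepsilon_j=\frac1{j\log j\,\log\log j}.$$
Then $\sum\varepsilon_j=\infty$, $\ \varepsilon_jt_j\to0$, and $(t_j-t_{j-1})/\log j\to\infty$.

Let $i(1),i(2),\dots$ take every positive integer value infinitely often. Choose successive finite intervals of large integers $B_1<B_2<\cdots$, each with $\sum_{j\in B_b}\varepsilon_j\ge1$. For $j\in B_b$, let $n_j$ be the integer $m_{t_j}$ of §5 for the pair $(\alpha_{i(b)},\gamma_{i(b)})$. Since $m_{t_j}\ge2^{(t_j-1)/2}$, we may start $B_b$ so late that its first term $n_j$ exceeds $j^b$ times the last term from $B_{b-1}$. Choose the $\delta_j$ so that, for each $b$, the arcs $\{x:\|x-\delta_j\|\le\varepsilon_j\}$ with $j\in B_b$ cover $\mathbb R/\mathbb Z$.

We have $\log(1/\varepsilon_j)\ll\log j$. So (5) holds along $\bigcup_bB_b$: within a block by the last inequality of (8), and between blocks by construction. Let $\mathcal G$ be the set given by Proposition 3.

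Let $\beta\in\mathcal G$, $i\in\mathbb N$ and $\delta\in\mathbb R$. For every large $b$ with $i(b)=i$, some $j\in B_b$ satisfies $\|n_j\beta-\delta\|\le2\varepsilon_j$. For this $j$, (8) gives
$$n_j(\log n_j)\,\|n_j\alpha_i-\gamma_i\|\,\|n_j\beta-\delta\|\le12\,C(\alpha_i)\,\varepsilon_jt_j,$$
and the right side tends to $0$ as $b\to\infty$. ∎
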